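\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3.6cm, right=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{A SHORT PROOF OF THE GENERALIZED LIEB'S THEOREM \\ VIA HARNACK'S INEQUALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Huang's theorem that $A\mapsto(\trace_k[\exp(H+\ln A)])^{1/k}$ is concave on the positive definite matrices. Here $H$ is Hermitian and the $k$-trace $\trace_k$ is the elementary symmetric function of degree $k$ in the eigenvalues. The ratios of consecutive $k$-traces of $\exp(H+\ln A)$ extend to homogeneous holomorphic functions with positive real part, and Harnack's inequality in the disc then forces them to be concave. The proof assumes neither Lieb's theorem nor the concavity of $A\mapsto(\trace_k[A])^{1/k}$. Both are obtained as special cases.
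\end{abstract}

\begin{keyword}
Lieb's theorem, $k$-trace, concavity of matrix functions, Harnack's inequality, random matrices.
\MSC[2020] 15A15, 15A16, 15A42, 47A63.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Concave trace functions lie behind many of the basic inequalities of quantum information and random matrix theory. A central example is Lieb's theorem \cite[Theorem 6]{Lieb}: for a fixed Hermitian matrix $H$, the function
\[
A\longmapsto \trace\big[\exp(H+\ln A)\big]
\]
is concave on the positive definite matrices. It enters the proof of the strong subadditivity of entropy \cite{LiebRuskai}, and it drives Tropp's bounds on the extreme eigenvalues of a sum of independent random matrices \cite{Tropp}. In order to control sums of $k$ extreme eigenvalues, Huang \cite{Huang1} proved that
\begin{equation}\label{eqt:function}
A\longmapsto \big(\trace_k\big[\exp(H+\ln A)\big]\big)^{\frac1k}
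\end{equation}
is concave as well, where $\trace_k$ is the elementary symmetric function of degree $k$ in the eigenvalues.

We know of three routes to this generalized Lieb's theorem.
\begin{itemize}
\item The proof in \cite{Huang1} computes a second derivative in the exterior algebra. It estimates the result using Lieb's theorem and the Alexandrov--Fenchel inequality for mixed discriminants.
\item The proofs in \cite{Huang2,Huang3} treat $(K^*A^pK)^{1/p}$ by Stein--Hirschman interpolation and the operator concavity of powers. The Lie product formula then leads to \eqref{eqt:function}.
\item The shortest of the three routes starts from the concavity theorem for the ordinary trace. It passes to sums of smallest eigenvalues by a variational principle, and then to concave symmetric functions by majorization. Huang \cite{Huang4} does this for all monotone concave symmetric functions. Hiai \cite[Theorem 3.1]{Hiai} had done it for symmetric anti-norms of $(K^*A^pK)^{1/p}$, which also yields \eqref{eqt:function} through the Lie product formula.
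\end{itemize}
The last two routes give more general results than the one considered here. To reach \eqref{eqt:function}, however, they need the concavity of $A\mapsto(\trace_k[A])^{1/k}$ as a further input. So each route combines a theorem on symmetric polynomials with either a trace concavity theorem or an interpolation theorem.

Our proof needs none of these inputs. We allow $A$ to be any complex matrix with positive definite real part, and follow one property through the construction. The eigenvalues of $\exp(H+\ln A)$ have positive real part. Therefore so do the ratios $\trace_j/\trace_{j-1}$ of this matrix. These ratios are homogeneous of degree one, so Harnack's inequality makes them concave, and \eqref{eqt:function} is their geometric mean. Each of the three steps is a lemma with a proof of a few lines.

The closest earlier argument is Epstein's proof of the case $k=1$ \cite{Epstein}; see also \cite[Appendix A]{Ruskai} and \cite{Hiai}. The complexification, the use of homogeneity and Lemma~\ref{lem:spectrum} are his. Lemma~\ref{lem:ratios} is the classical Gauss--Lucas argument, familiar from the theory of stable polynomials \cite{Wagner}. Writing $\trace_k$ as a product of ratios goes back to Marcus and Lopes \cite{MarcusLopes}. Concavity was derived from the location of complex zeros by G{\aa}rding \cite{Garding} for hyperbolic polynomials, and recently by Anari \cite{Anari} for posynomials, by way of Pick functions. We add two things. First, Epstein's idea applies directly to the ratios, so no transfer from the trace to the $k$-trace is needed. Second, the reflection principle and the integral representation of Pick functions, with which Epstein's method ends, can be replaced by one use of Harnack's inequality. This shortens the argument even for $k=1$.

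\subsection*{Outline}
Section~\ref{sec:main} fixes the notation and states the results. Section~\ref{sec:prep} proves the two lemmas on real parts and recalls Harnack's inequality. Section~\ref{sec:proof} proves the concavity lemma and the theorem. Section~\ref{sec:application} recalls how the bounds for random matrices follow.

\section{Notations and main results}
\label{sec:main}

\subsection{General conventions}
As in \cite{Huang1}, $\HH_n$ and $\HH_n^{++}$ stand for the Hermitian and the positive definite $n\times n$ matrices. We also write $A\succ0$ for $A\in\HH_n^{++}$, and $I$ for the identity. For $Z\in\mathbb{C}^{n\times n}$ put $\re Z=(Z+Z^*)/2$ and $\im Z=(Z-Z^*)/(2i)$. If $Zv=\mu v$ with $v$ a unit vector, then $\mu=v^*Zv$, and so
\begin{equation}\label{eqt:eigenvalue}
\re\mu=v^*(\re Z)v,\qquad \im\mu=v^*(\im Z)v.
\end{equation}
We work on the open set
\[
\Omega_n=\{Z\in\mathbb{C}^{n\times n}:\re Z\succ0\}=\HH_n^{++}+i\HH_n.
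\]
The $k$-traces of $M\in\mathbb{C}^{n\times n}$ are the coefficients in
\begin{equation}\label{eqt:charpoly}
\det(zI+M)=\sum_{k=0}^n\trace_k[M]\,z^{n-k}.
\end{equation}
Thus $\trace_0[M]=1$, and $\trace_k[M]$ is the elementary symmetric function of degree $k$ in the eigenvalues of $M$. It is a homogeneous polynomial of degree $k$ in the entries of $M$, and it is positive when $M\succ0$.

\subsection{Main results}
Our goal is the following theorem of Huang \cite[Theorem 2.1]{Huang1}.

\begin{thm}[\textbf{Generalized Lieb's Theorem}]
\label{thm:main}
Let $H\in\HH_n$ and $1\le k\le n$. Then both
\[
A\longmapsto\big(\trace_k[\exp(H+\ln A)]\big)^{\frac1k}
\quad\text{and}\quad
A\longmapsto\ln\trace_k[\exp(H+\ln A)]
\]
are concave on $\HH_n^{++}$.
\end{thm}

We deduce it from a statement about ratios.

\begin{thm}
\label{thm:ratios}
Let $H\in\HH_n$ and $1\le j\le n$. Then
\begin{equation}\label{eqt:Fj}
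F_j(A)=\frac{\trace_j[\exp(H+\ln A)]}{\trace_{j-1}[\exp(H+\ln A)]}
\end{equation}
is concave on $\HH_n^{++}$.
\end{thm}

Two special cases are classical, and our proof uses neither.
\begin{itemize}
\item $j=1$ is Lieb's theorem.
\item $H=0$ is the inequality of Marcus and Lopes \cite{MarcusLopes}.
\end{itemize}
Theorem~\ref{thm:ratios} can also be derived by combining \cite{Huang4} with \cite{MarcusLopes}, so our contribution is the proof and not the statement.

Theorem~\ref{thm:main} was designed to give the following bounds \cite[Theorem 2.2]{Huang1}. Write $S_k(Y)$ for the sum of the $k$ largest eigenvalues of $Y\in\HH_n$.

\begin{corollary}
\label{cor:master}
Let $Y=\sum_{l=1}^mX^{(l)}$, where the $X^{(l)}$ are independent, integrable random elements of $\HH_n$. Let $1\le k\le n$, let $\theta>0$ be such that every $\mathbb{E}\exp(\theta X^{(l)})$ is finite, and put
\[
\Psi=\trace_k\Big[\exp\Big(\sum_{l=1}^m\ln\mathbb{E}\exp(\theta X^{(l)})\Big)\Big].
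\]
Then $\mathbb{E}S_k(Y)\le\theta^{-1}\ln\Psi$, and $\mathbb{P}\{S_k(Y)\ge t\}\le e^{-\theta t/k}\Psi^{1/k}$ for all $t\in\mathbb{R}$.
\end{corollary}

\section{Preparations}
\label{sec:prep}

\subsection{The matrix logarithm}
The holomorphic functional calculus defines the principal logarithm $\ln W$ of every matrix $W$ with no eigenvalue in $(-\infty,0]$. It is holomorphic in the entries of $W$, and it is the usual logarithm on $\HH_n^{++}$; see \cite[Chapters 1 and 11]{Higham}. By \eqref{eqt:eigenvalue}, the eigenvalues of $Z\in\Omega_n$ have positive real part, so $\ln Z$ and $\ln(\pm iZ)$ are defined. The following identities carry over from scalars, for $Z\in\Omega_n$ and $x>0$:
\begin{gather}
\ln W=\int_0^\infty\big((1+\tau)^{-1}I-(W+\tau I)^{-1}\big)\,d\tau,\label{eqt:logintegral}\\
\ln(xZ)=\ln Z+(\ln x)I,\qquad \ln(\pm iZ)=\ln Z\pm\tfrac{i\pi}{2}I.\label{eqt:logscaling}
\end{gather}

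\begin{lemma}[Epstein]
\label{lem:spectrum}
If $H\in\HH_n$ and $Z\in\Omega_n$, then every eigenvalue of $\exp(H+\ln Z)$ has positive real part.
\end{lemma}

\begin{proof}
Fix a sign, and let $W=\pm iZ$ and $R_\tau=(W+\tau I)^{-1}$. From $R_\tau-R_\tau^*=R_\tau(W^*-W)R_\tau^*$ and $\im W=\pm\re Z$ we get $\mp\im R_\tau=R_\tau(\re Z)R_\tau^*$. Hence, by \eqref{eqt:logscaling} and \eqref{eqt:logintegral},
\[
\tfrac{\pi}{2}I\pm\im\ln Z=\pm\im\ln W=\int_0^\infty R_\tau(\re Z)R_\tau^*\,d\tau\succ0.
\]
This holds for both signs, and $\im(H+\ln Z)=\im\ln Z$. By \eqref{eqt:eigenvalue}, every eigenvalue $\mu$ of $H+\ln Z$ therefore satisfies $|\im\mu|<\pi/2$. The eigenvalues of $\exp(H+\ln Z)$ are the numbers $e^\mu$, and these have positive real part.
\end{proof}

\subsection{Ratios of $k$-traces}

\begin{lemma}
\label{lem:ratios}
If every eigenvalue of $M\in\mathbb{C}^{n\times n}$ has positive real part, then for $1\le j\le n$ we have $\trace_j[M]\neq0$ and $\re\big(\trace_j[M]/\trace_{j-1}[M]\big)>0$.
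\end{lemma}

\begin{proof}
Let $q$ be a nonconstant polynomial whose zeros $\rho_l$ all lie in the open left half-plane. Then
\begin{equation}\label{eqt:GaussLucas}
\re\frac{q'(z)}{q(z)}=\sum_l\re\frac{1}{z-\rho_l}>0\qquad\text{whenever }\re z\ge0.
\end{equation}
In particular, all zeros of $q'$ lie in the open left half-plane too. The zeros of $p(z)=\det(zI+M)$ lie there by assumption. By induction, \eqref{eqt:GaussLucas} applies to $q=p^{(n-j)}$ for $j=n,n-1,\dots,1$. For this $q$, \eqref{eqt:charpoly} gives
\[
q(0)=(n-j)!\,\trace_j[M],\qquad q'(0)=(n-j+1)!\,\trace_{j-1}[M].
\]
Now take $z=0$ in \eqref{eqt:GaussLucas}, and note that $\re w>0$ implies $\re(1/w)>0$.
\end{proof}

\subsection{Harnack's inequality}
If $h$ is positive and harmonic on the open unit disc, then
\begin{equation}\label{eqt:Harnack}
h(r)\le\frac{1+r}{1-r}\,h(0),\qquad 0\le r<1.
\end{equation}
Indeed, on a circle of radius $\rho\in(r,1)$ the Poisson kernel for the point $r$ is at most $(\rho+r)/(\rho-r)$, and we may let $\rho\to1$. See \cite[Chapter 6]{Ahlfors}.

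\section{Proof of the generalized Lieb's theorem}
\label{sec:proof}

The next lemma turns a positive real part into concavity. The first half of its proof is a special case of Julia's lemma for the half-plane.

\begin{lemma}
\label{lem:concave}
Let $F:\Omega_n\to\mathbb{C}$ be holomorphic, with $\re F(Z)>0$ and $F(xZ)=xF(Z)$ for all $Z\in\Omega_n$ and $x>0$. Then $\re F$ is concave on $\HH_n^{++}$.
\end{lemma}

\begin{proof}
Fix $A\in\HH_n^{++}$ and $C\in\HH_n$. For $|w|<1$ the number $\frac{1+w}{1-w}$ has positive real part, so $\frac{1+w}{1-w}A+iC\in\Omega_n$. Thus
\[
h(w)=\re F\Big(\frac{1+w}{1-w}A+iC\Big)
\]
is positive and harmonic on the unit disc. By homogeneity and \eqref{eqt:Harnack},
\[
\re F\Big(A+i\,\frac{1-r}{1+r}\,C\Big)=\frac{1-r}{1+r}\,h(r)\le h(0)=\re F(A+iC).
\]
Letting $r\to1$ gives
\begin{equation}\label{eqt:minimum}
\re F(A)\le\re F(A+iC).
\end{equation}

The function $u(s,t)=\re F(A+(s+it)C)$ is harmonic near $(0,0)$. By \eqref{eqt:minimum}, with $tC$ in place of $C$, the function $t\mapsto u(0,t)$ has a minimum at $t=0$. Laplace's equation now gives
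\[
\frac{d^2}{ds^2}\re F(A+sC)\Big|_{s=0}=u_{ss}(0,0)=-u_{tt}(0,0)\le0.
\]
Since $A$ and $C$ were arbitrary, $\re F$ is concave.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:ratios}}]
By Lemmas~\ref{lem:spectrum} and~\ref{lem:ratios}, formula \eqref{eqt:Fj} defines a holomorphic function $F_j$ on $\Omega_n$ with positive real part. By \eqref{eqt:logscaling} we have $\exp(H+\ln(xZ))=x\exp(H+\ln Z)$, so $F_j(xZ)=xF_j(Z)$ for $x>0$. On $\HH_n^{++}$ the function $F_j$ is real, so it is concave there by Lemma~\ref{lem:concave}.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
The first function in the theorem is $G=(F_1F_2\cdots F_k)^{1/k}$, a geometric mean of positive concave functions, and hence concave. Explicitly, let $A=\tau A_1+(1-\tau)A_2$ with $A_1,A_2\in\HH_n^{++}$ and $\tau\in[0,1]$. The arithmetic--geometric mean inequality and Theorem~\ref{thm:ratios} give
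\[
\tau\frac{G(A_1)}{G(A)}+(1-\tau)\frac{G(A_2)}{G(A)}
\le\frac1k\sum_{j=1}^k\frac{\tau F_j(A_1)+(1-\tau)F_j(A_2)}{F_j(A)}\le1.
\]
The second function is $k\ln G$, which is concave because $\ln$ is increasing and concave.
\end{proof}

We end the section with a by-product. By \eqref{eqt:minimum} we have $|F_j(A+iC)|\ge F_j(A)$, and the product over $j\le k$ is
\[
\big|\trace_k[\exp(H+\ln(A+iC))]\big|\ge\trace_k[\exp(H+\ln A)],
\qquad A\in\HH_n^{++},\ C\in\HH_n.
\]
For $k=n$ this is the Ostrowski--Taussky inequality $|\det(A+iC)|\ge\det A$.

\section{Application to a sum of random matrices}
\label{sec:application}

This section is not needed for Theorem~\ref{thm:main}. The argument is that of Tropp \cite{Tropp} and Huang \cite{Huang1}.

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:master}}]
Put $A^{(l)}=\exp(\theta X^{(l)})$, so that $\theta Y=\sum_l\ln A^{(l)}$. The number $e^{\theta S_k(Y)}$ is one of the positive terms in $\trace_k[\exp(\theta Y)]$. Hence
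\[
\mathbb{E}\,e^{\theta S_k(Y)/k}
\le\mathbb{E}\Big(\trace_k\Big[\exp\Big(\sum_{l=1}^m\ln A^{(l)}\Big)\Big]\Big)^{\frac1k}
\le\Psi^{\frac1k}.
\]
For the second inequality, replace $A^{(l)}$ by $\mathbb{E}A^{(l)}$ for one index $l$ at a time, conditioning on the other matrices. By independence, Theorem~\ref{thm:main} and Jensen's inequality, no such step decreases the expectation. Markov's inequality now gives the tail bound, and the convexity of the exponential gives the bound on the mean.
\end{proof}

Applying Corollary~\ref{cor:master} to the matrices $-X^{(l)}$ gives the corresponding bounds for the sum of the $k$ smallest eigenvalues.

\end{document}
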